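\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\m}{\mathbf m}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Multipliers of bounded $s$--variation]{Ideal norms and\\
multipliers of bounded $s$--variation\\on Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range in which the multiplier theorem of Coifman, Rubio de
Francia and Semmes holds for functions with values in a Schatten class $S_q$.

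All bounded sequences with uniformly bounded $s$--variation on the dyadic
blocks are completely bounded Fourier multipliers of $L_q$ if and only if
$|1/q-1/2|<1/(2s)$. This is half of the scalar range.

The same condition decides whether all matrices whose rows have bounded
$s$--variation are Schur multipliers of $S_q$. The associated ideal norms grow
with the exponent $|1-2/q|$, which is twice the scalar exponent.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of ideal norms records how much a Fourier multiplier of
vector--valued functions may oscillate. Its $n$--th term is the largest norm of
a multiplier that is bounded by $1$ and has variation at most $n$ on every
dyadic block. In a $UMD$--space these numbers grow at most linearly. A bound by
a smaller power of $n$ gives a multiplier theorem for sequences of bounded
$s$--variation with some $s>1$.

For scalar functions, Coifman, Rubio de Francia and Semmes \cite{CRS} proved
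that uniformly bounded $s$--variation on the dyadic blocks makes a bounded
sequence a multiplier of $L_q$ whenever $|1/q-1/2|<1/s$. For functions with
values in the Schatten class $S_q$, interpolation gives this only for
$|1/q-1/2|<1/(2s)$. The problem is whether the rest of the scalar range
survives.

We show that no part of it does, not even the endpoint. For example, there is a
bounded sequence $\mu$ with uniformly bounded quadratic variation on the dyadic
blocks such that no constant $c$ satisfies
\[
 \int_{-\pi}^{+\pi}\Big\|\sum_k\mu(k)x_k\exp(ikt)\Big\|^4dt\le
 c\int_{-\pi}^{+\pi}\Big\|\sum_kx_k\exp(ikt)\Big\|^4dt
\]
for all finite families $(x_k)$ in $S_4$. Yet $\mu$ is a multiplier of every
scalar $L_p$ with $1<p<\infty$.

Our construction resembles Wenzel's comparison of the sine and cosine systems
\cite{Wen}. There one passes between odd and even polynomials by combining
neighbouring coefficients, at the cost of boundary terms only, and translations
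move the resulting estimate to the place where it is needed. We iterate a
similar change of parity on the rows of an orthogonal matrix. Ramsey's theorem
plays a role similar to that of the translations.

\section{Ideal norms}

All Banach spaces are complex. We write $e_k(t):=\exp(ikt)$ and denote by
$\|f|L_p\|$ the norm of a vector--valued function on $(-\pi,+\pi)$ with respect
to normalized Lebesgue measure. The norm of $S_q$ is $\|\cdot\|_q$, and $q'$ is
the exponent conjugate to $q$. Background on ideal norms can be found in
\cite{PW}. Ours may take the value $\infty$.

For $1\le s<\infty$ and a scalar function $\varphi$ on a set
$\Delta\subseteq\R$, let
\[
 \var_s(\varphi,\Delta):=\sup\Big(\sum_{a=1}^b
 |\varphi(y_a)-\varphi(y_{a-1})|^s\Big)^{1/s},
\]
the supremum being taken over all $y_0<\dots<y_b$ in $\Delta$. We put
\[
 \|\varphi|V_s\|:=\sup_\Delta|\varphi|+\var_s(\varphi,\Delta).
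\]
The \emph{dyadic blocks} are $\{0\}$ and the sets
$\pm\{2^b,\dots,2^{b+1}-1\}$ with $b\ge0$.

\begin{definition}
The class $\M_s$ consists of all $\mu:\Z\to\C$ for which
\[
 \|\mu|\M_s\|:=\|\mu\|_\infty+\sup_\Delta\var_s(\mu,\Delta)
\]
is finite. Here $\Delta$ runs through the dyadic blocks.
\end{definition}

\begin{definition}
Let $T:X\to Y$ be an operator, $\mu:\Z\to\C$ and $1\le p<\infty$. We denote by
$\m_p(T|\mu)$ the least $c\in[0,\infty]$ such that
\[
 \Big\|\sum_k\mu(k)Tx_k\,e_k\Big|L_p\Big\|\le
 c\,\Big\|\sum_kx_k\,e_k\Big|L_p\Big\|
\]
for all finitely supported families $(x_k)$ in $X$. For $n\in\N$, the ideal
norm $\al_{n,p}(T)$ is the supremum of $\m_p(T|\mu)$ over all $\mu$ with
$\|\mu\|_\infty\le1$ and $\var_1(\mu,\Delta)\le n$ for every dyadic block
$\Delta$.
\end{definition}

The identity map of $X$ is abbreviated by $X$. Finiteness of $\m_q(S_q|\mu)$
means that $\mu$ is a \emph{completely bounded} multiplier of $L_q$; see
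\cite{Pis}.

We use Bourgain's theorem \cite{Bou}: for $1<p,q<\infty$, there is a constant
$c(p,q)$ such that
\begin{equation}\label{bourgain}
 \m_p(S_q|\mu)\le c(p,q)\,\|\mu|\M_1\|.
\end{equation}
We also use that the spaces $S_q$ and $L_p(S_q)$ form complex interpolation
scales \cite[Theorem 2.2.6 and Proposition D.3.1]{HNVW}.

The next two propositions follow the known interpolation argument; compare
\cite{BG} and \cite{HP}. We include them to have the exact exponents at hand.

\begin{proposition}\label{interpol}
Let $1<q<\infty$, $|1/p-1/2|\le|1/q-1/2|$ and $|1-2/q|<\theta\le1$. Then
\[
 \m_p(S_q|\mu)\le c(p,q,\theta)\,\|\mu\|_\infty^{1-\theta}\,
 \|\mu|\M_1\|^\theta.
\]
\end{proposition}

\begin{proof}
Define $p_0$ and $q_0$ by
\[
 \frac1p=\frac{1-\theta}2+\frac\theta{p_0}\quad\text{and}\quad
 \frac1q=\frac{1-\theta}2+\frac\theta{q_0}.
\]
The assumptions imply $1<p_0,q_0<\infty$. Parseval's equation gives
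$\m_2(S_2|\mu)=\|\mu\|_\infty$. Interpolate between this and \eqref{bourgain}
for $p_0$ and $q_0$.
\end{proof}

\begin{proposition}\label{sufficient}
Let $1\le s<\infty$ and $|1/p-1/2|\le|1/q-1/2|<1/(2s)$. Then
$\m_p(S_q|\mu)<\infty$ for all $\mu\in\M_s$.
\end{proposition}

\begin{proof}
Assume $\|\mu|\M_s\|\le1$ and let $\nu\ge0$. In a given block, let $k_0$ be the
first point, and let $k_{a+1}$ be the first $k>k_a$ with
$|\mu(k)-\mu(k_a)|>2^{-\nu}$. Put $\mu_\nu(k):=\mu(k_a)$ from $k_a$ up to, but
not including, the next selected point. Then
$\|\mu-\mu_\nu\|_\infty\le2^{-\nu}$, and the variation of $\mu_\nu$ on the
block is
\[
 \sum_a|\mu(k_{a+1})-\mu(k_a)|\le
 2^{\nu(s-1)}\sum_a|\mu(k_{a+1})-\mu(k_a)|^s\le2^{\nu(s-1)}.
\]
Choose $\theta$ with $|1-2/q|<\theta<1/s$. By Proposition \ref{interpol},
\[
 \m_p(S_q|\mu_{\nu+1}-\mu_\nu)\le c\,2^{-\nu(1-\theta)}2^{\nu(s-1)\theta}
 =c\,2^{\nu(s\theta-1)}.
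\]
These bounds are summable, and $\mu_0\in\M_1$.
\end{proof}

\section{Schur multipliers}

The entrywise product of two matrices is denoted by $A\circ F$.

\begin{definition}
For a finite square matrix $A$, let $\sigma_q(A)$ be the norm of the map
$F\mapsto A\circ F$ with respect to $\|\cdot\|_q$. For an infinite matrix,
$\sigma_q(A)$ is the supremum over its finite square submatrices. We call $A$ a
\emph{Schur multiplier} of $S_q$ if $\sigma_q(A)<\infty$.
\end{definition}

Permuting the rows of $A$ does not change $\sigma_q(A)$.

\begin{proposition}\label{duality}
Let $1<q,r<\infty$. Then $\sigma_q(A)=\sigma_{q'}(A)$. Moreover,
$\sigma_r(A)\le\sigma_q(A)$ if $|1/r-1/2|\le|1/q-1/2|$.
\end{proposition}

\begin{proof}
The bilinear form $\sum_{j,l}f_{jl}g_{jl}$ puts $S_q$ and $S_{q'}$ in isometric
duality, and the map $F\mapsto A\circ F$ is its own adjoint. The second
assertion follows by interpolation between $q$ and $q'$.
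\end{proof}

For $q\ge2$, McCarthy's inequality \cite{McC} states that
\[
 \|F+G\|_q^q+\|F-G\|_q^q\ge2\big(\|F\|_q^q+\|G\|_q^q\big).
\]
By induction, we obtain
\begin{equation}\label{cotype}
 2^{-M}\sum_{\epsilon\in\{\pm1\}^M}
 \Big\|\sum_{\nu=1}^M\epsilon_\nu F_\nu\Big\|_q^q
 \ge\sum_{\nu=1}^M\|F_\nu\|_q^q.
\end{equation}

\section{Toeplitz matrices}

With $\mu:\Z\to\C$ we associate the Toeplitz matrix
$[\mu]:=(\mu(l-j))_{j,l\in\Z}$. The following is the easy half of the usual
transference principle; see \cite{NR}.

\begin{proposition}\label{transfer}
$\sigma_q([\mu])\le\m_p(S_q|\mu)$ for all $1\le p<\infty$.
\end{proposition}

\begin{proof}
Let $A$ be a finite square submatrix of $[\mu]$, and let $F=(f_{jl})$ have the
same index sets. The matrix
\[
 f(t):=\big(f_{jl}\,e_{l-j}(t)\big)
\]
is obtained from $F$ by multiplying with diagonal unitary matrices from both
sides. Hence $\|f(t)\|_q=\|F\|_q$ for all $t$. The multiplier $\mu$ sends $f$
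to the function formed in the same way from $A\circ F$.
\end{proof}

\begin{proposition}\label{embed}
Let $A_1,A_2,\dots$ be finite square matrices. There is a sequence $\mu$ with
the following properties.
\begin{enumerate}
\item[(a)] On each dyadic block, $\mu$ either vanishes or consists of a row of
some $A_\nu$, followed by repetitions of the last entry of this row.
\item[(b)] $\sigma_q(A_\nu)\le\sigma_q([\mu])$ for all $\nu$ and $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assign distinct exponents $b$ to all rows of all the matrices, in such a way
that $2^b$ is at least the length of the row. If $b$ belongs to the row
$(a_1,\dots,a_m)$, put
\[
 \mu(2^b+l-1):=a_{\min(l,m)}\quad\text{for $l=1,\dots,2^b$.}
\]
Let $\mu$ vanish elsewhere. Then $(a_1,\dots,a_m)$ occupies the columns
$1,\dots,m$ of the row $j=1-2^b$ of $[\mu]$. So every $A_\nu$ is a submatrix of
$[\mu]$, up to the order of its rows.
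\end{proof}

\section{Main result}

We can now formulate the result.

\begin{theorem}
Let $1\le p<\infty$ and $1<q<\infty$.
\begin{enumerate}
\item[(i)] There is $c(q)>0$ such that
\[
 \al_{n,p}(S_q)\ge c(q)\,n^{|1-2/q|}\quad\text{for all $n\in\N$.}
\]
If $|1/p-1/2|\le|1/q-1/2|$ and $\varepsilon>0$, then also
\[
 \al_{n,p}(S_q)\le c(p,q,\varepsilon)\,n^{|1-2/q|+\varepsilon}.
\]
\item[(ii)] For every $1<s<\infty$, there is $\mu\in\M_s$, independent of $p$
and $q$, such that
\[
 \sigma_q([\mu])=\m_p(S_q|\mu)=\infty\quad\text{whenever}\quad
 \Big|\frac1q-\frac12\Big|\ge\frac1{2s}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
For $1<q<\infty$ and $1\le s<\infty$, the following are equivalent.
\begin{enumerate}
\item $|1/q-1/2|<1/(2s)$.
\item Every $\mu\in\M_s$ is a completely bounded multiplier of $L_q$.
\item Every $\mu\in\M_s$ is a multiplier of $L_2(S_q)$.
\item For every $\mu\in\M_s$, the matrix $[\mu]$ is a Schur multiplier of
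$S_q$.
\item There is a constant $c$ such that every finite square matrix $A$ with
rows $a_1,\dots,a_m$ satisfies
\[
 \sigma_q(A)\le c\,\max_j\|a_j|V_s\|.
\]
\end{enumerate}
\end{corollary}

What is new here is the lower estimate in (i), part (ii), and thus the
necessity of (1). As far as we know, the only previous obstructions were the
commutative ones, and for
\[
 \frac1{2s}\le\Big|\frac1q-\frac12\Big|<\frac1s
\]
condition (2) was undecided. In this range we obtain bounded multipliers of
$L_q$ that are not completely bounded. The existence of such multipliers is due
to Pisier \cite{Pis}. We find them inside the classes $\M_s$.

The closest positive results are the following. Berkson and Gillespie \cite{BG}
treated some $s>1$ by interpolation, for a class of spaces containing $S_q$.
Hyt\"onen and Potapov \cite{HP} carried the argument of \cite{CRS} over to
spaces that satisfy Rubio de Francia's square function inequality, and Amenta,
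Lorist and Veraar \cite{ALV} developed this for Banach function spaces. The
recent theorem of Deng, Lorist and Veraar \cite{DLV} applies to $S_q$, but
requires the variations on the blocks to decay. For $s=1$, condition (5) is
classical \cite{BS}, and Chuah, Liu and Mei \cite{CLM} extended (4) to
non--Toeplitz matrices. By (ii), the $s$--variation analogue of their theorem
fails outside the range (1), already for Toeplitz matrices.

The square function inequality in $S_q$ is asked for in \cite{DLV} and
\cite{Par}. It is only a sufficient condition, so its failure would not decide
the multiplier problem. We work with the multipliers directly, although (ii)
shows, in view of \cite{HP}, that this route is closed for large $q$.

\begin{remark}
The sequence in (ii) oscillates on infinitely many blocks. The theorem makes no
negative assertion about sequences whose $s$--variation on the whole of $\Z$ is
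finite.
\end{remark}

\begin{remark}
The counterexample also works on the real line. Extend the sequence $\mu$ of
Proposition \ref{embed} by the value $\mu(k)$ on $[k,k+1)$. This does not change
its variation on dyadic intervals. In the proof of Proposition \ref{transfer},
replace $f$ by $\chi f$, where $\chi\ne0$ is a scalar Schwartz function with
spectrum in $(0,1)$.
\end{remark}

\section{Proof of the main result}

The first lemma is the convex form of Ramsey's theorem. It is not new: it
expresses the amenability of the group of order automorphisms of the rationals;
see Pestov \cite{Pes} and Moore \cite{Moo}. We give the short proof.

\begin{lemma}\label{ramsey}
Let $1\le r\le L$ and $\delta>0$. There are a finite non--empty set $\Omega$ and
strictly increasing maps
\[
 x_\omega:\{1,\dots,L\}\to\N\qquad(\omega\in\Omega)
\]
with the following property. For any two $r$--element subsets $I$ and $J$ of
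$\{1,\dots,L\}$, there is a permutation $\tau$ of $\Omega$ such that
\[
 x_{\tau\omega}(I)=x_\omega(J)
\]
for all but at most $\delta|\Omega|$ elements $\omega$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the finite set of all pairs $(I,J)$ as above, and let
$\mathcal S$ be the set of all $r$--element subsets of $\N$. Denote the unit
vectors of the real space $\ell_1(\mathcal P\times\mathcal S)$ by $u_{I,J,E}$.
For a strictly increasing map $x:\{1,\dots,L\}\to\N$, put
\[
 v_x:=\sum_{(I,J)\in\mathcal P}\big(u_{I,J,x(I)}-u_{I,J,x(J)}\big).
\]
We claim that $0$ belongs to the closed convex hull of the vectors $v_x$.
Otherwise the Hahn--Banach theorem gives $\gamma>0$ and functions
$g_{I,J}:\mathcal S\to[-1,1]$ such that
\begin{equation}\label{separate}
 \sum_{(I,J)\in\mathcal P}\big(g_{I,J}(x(I))-g_{I,J}(x(J))\big)\ge\gamma
 \quad\text{for all $x$.}
\end{equation}
Colour $E\in\mathcal S$ by the list of the values $g_{I,J}(E)$, each rounded
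down to a multiple of $\gamma/(2|\mathcal P|)$. There are finitely many colours.
By Ramsey's theorem, $\N$ has an infinite subset all of whose $r$--element
subsets have the same colour. If $x$ takes its values in this subset, then the
sum in \eqref{separate} is at most $\gamma/2$. This contradiction proves the
claim.

Hence some convex combination of the $v_x$ with rational coefficients has norm
at most $\delta$. Allowing repetitions, we write it as
$|\Omega|^{-1}\sum_\omega v_{x_\omega}$. For each pair $(I,J)$, it follows that
\[
 \sum_{E\in\mathcal S}\Big|\,|\{\omega:x_\omega(I)=E\}|-
 |\{\omega:x_\omega(J)=E\}|\,\Big|\le\delta|\Omega|.
\]
For every $E$, map as many elements of $\{\omega:x_\omega(J)=E\}$ as possible
injectively into $\{\omega:x_\omega(I)=E\}$. At most $\delta|\Omega|$ elements
remain, and any extension to a permutation has the required property.
\end{proof}

\begin{definition}
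A \emph{pattern} of order $N\ge0$ and size $m$ is a pair of real $m\times m$
matrices $(h_{jl})$ and $(d_{jl})$ such that, for every row $j$,
\begin{itemize}
\item the set $I_j:=\{l:h_{jl}\ne0\}$ has $2^N$ elements,
\item $|h_{jl}|=2^{-N/2}$ for $l\in I_j$,
\item the numbers $d_{jl}$ with $l\in I_j$ are integers of the same parity.
\end{itemize}
The row $j$ is \emph{monotone} if $l\mapsto d_{jl}$ is non--decreasing on $I_j$.
For $w\in\C$, we write
\[
 U(w):=\big(h_{jl}\exp(wd_{jl})\big)\quad\text{and}\quad G(w):=U(w)U(w)^*.
\]
\end{definition}

The values of $d_{jl}$ outside $I_j$ play no role. For real $t$, all diagonal
entries of $G(it)$ are equal to $1$.

We next raise the order of a pattern by one. The step resembles the index
shift in \cite[Lemmas 6.4 and 6.5]{Wen}. Suppose that a row $v$ consists of
consecutive pieces $v_1,\dots,v_n$ of alternating sign, and that a copy $v'$ is
placed so that the pieces appear in the order $v_1,v_1',v_2,v_2',\dots$. The
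even combination $v+v'$ has constant sign on each $v_a+v_a'$. The odd
combination $v-v'$ has constant sign on each $v_{a+1}-v_a'$. So changing the
parity costs only one further piece, at the boundary. Lemma \ref{ramsey}
provides such a copy for almost all rows simultaneously.

Here is the precise construction. Fix a pattern of order $N$ and size $m$, and
fix $\delta>0$. Apply Lemma \ref{ramsey} with $r=2^N$ and $L=2m$. Note that
$r\le m$.

Let $j$ be a monotone row. List the pairs $(l,\eta)\in I_j\times\{0,1\}$
according to the lexicographic order of the triples $(d_{jl},\eta,l)$, and let
$\pi_j(l,\eta)\in\{1,\dots,2r\}$ be the position of $(l,\eta)$. Since the row is
monotone, $\pi_j(l,\eta)$ increases with $l$ for fixed $\eta$. Let
$J_{j,\eta}:=\pi_j(I_j\times\{\eta\})$ and choose a permutation $\tau_{j,\eta}$
of $\Omega$ such that
\begin{equation}\label{match}
 x_{\tau_{j,\eta}\omega}(I_j)=x_\omega(J_{j,\eta})
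\end{equation}
for all but at most $\delta|\Omega|$ elements $\omega$. If $j$ is not monotone,
let $\tau_{j,0}$ and $\tau_{j,1}$ be the identity.

On $\Xi:=\Omega\times(\Z/m\Z)$, define the permutations
\[
 \rho_{j,\eta}(\omega,a):=(\tau_{j,\eta}\omega,\,a+\eta j).
\]
Comparing second coordinates, we see that
\begin{equation}\label{generic}
 \rho_{j,0}\xi=\rho_{j_1,0}\xi_1\ \text{ and }\
 \rho_{j,1}\xi=\rho_{j_1,1}\xi_1\quad\text{imply}\quad(j,\xi)=(j_1,\xi_1).
\end{equation}

The rows and the columns of the new pattern are both indexed by
\[
 \Lambda:=\{1,\dots,m\}\times\Xi\times\{0,1\},
\]
so its size is $\widetilde m:=2m|\Xi|$. The non--zero entries of the row
$(j,\xi,\zeta)$ stand in the columns $(l,\rho_{j,\eta}\xi,\eta)$ with $l\in I_j$
and $\eta\in\{0,1\}$. There we put
\[
 \widetilde h:=\frac{(-1)^{\zeta\eta}}{\sqrt2}\,h_{jl}\quad\text{and}\quad
 \widetilde d:=d_{jl}+\zeta(2\eta-1).
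\]
Finally, we give the column $(l,(\omega,a),\eta)$ the \emph{position}
$x_\omega(l)$ and number the columns so that their positions do not decrease.
Ties are broken arbitrarily. This is a pattern of order $N+1$. Its matrices are
denoted by $\widetilde U(w)$ and $\widetilde G(w)$.

\begin{lemma}\label{monotone}
If at most $\varepsilon m$ rows of the given pattern are not monotone, then at
most $(\varepsilon+2\delta)\widetilde m$ rows of the new pattern are not
monotone.
\end{lemma}

\begin{proof}
It suffices to show that the row $(j,(\omega,a),\zeta)$ is monotone whenever $j$
is monotone and \eqref{match} holds for both values of $\eta$. In this case
\[
 x_{\tau_{j,\eta}\omega}(l)=x_\omega(\pi_j(l,\eta))\quad\text{for $l\in I_j$,}
\]
because both sides increase with $l$ and run through the same set. Hence the
non--zero entries of the new row have distinct positions and appear in the order
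given by $\pi_j$.

Suppose that $(l,\eta)$ precedes $(l_1,\eta_1)$ in this order. Then either
$d_{jl}=d_{jl_1}$ and $\eta\le\eta_1$, or, by the parity condition,
$d_{jl}+2\le d_{jl_1}$. In both cases
\[
 d_{jl}+\zeta(2\eta-1)\le d_{jl_1}+\zeta(2\eta_1-1).\qedhere
\]
\end{proof}

The trace identities in the next lemma are those of a product of free variables
\cite{NS}. We verify them directly.

\begin{lemma}\label{traces}
For real $w$ and $1\le q<\infty$, we have
\[
 \frac{\|\widetilde U(w)\|_q^q}{\widetilde m}
 =(\cosh w)^{q/2}\cosh\frac{qw}2\cdot\frac{\|U(w)\|_q^q}m.
\]
For real $t$, write $G:=G(it)$, $\widetilde G:=\widetilde G(it)$ and
$\beta:=\sin^2t$. Then $\|\widetilde G\|\le2\|G\|$ and
\[
 \frac{\tr\widetilde G^2}{\widetilde m}=\frac{\tr G^2}m+\beta,\qquad
 \frac{\tr\widetilde G^3}{\widetilde m}=\frac{\tr G^3}m+3\beta\,\frac{\tr G^2}m.
\]
\end{lemma}

\begin{proof}
Let $\widehat U$ be the block diagonal matrix on $\Lambda$ which has one copy of
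$U(w)$ for each $(\xi,\eta)\in\Xi\times\{0,1\}$. Put
\[
 B=(b_{\zeta\eta}):=\frac1{\sqrt2}
 \begin{pmatrix}1&1\\e^{-w}&-e^{w}\end{pmatrix}.
\]
Let $\widehat B$ have the entry $b_{\zeta\eta}$ in the row $(j,\xi,\zeta)$ and
the column $(j,\rho_{j,\eta}\xi,\eta)$, and zeros elsewhere. By construction,
$\widetilde U(w)=\widehat B\widehat U$, up to the numbering of the columns.

Call $(j,\rho_{j,0}\xi,0)$ and $(j,\rho_{j,1}\xi,1)$ \emph{partners}. Every
$u\in\Lambda$ has exactly one partner $u^*$. The matrix
$\widehat B^*\widehat B$ is the direct sum of copies of $B^*B$, one for each
pair of partners.

If $w$ is real, then $B^*B$ is diagonal with the entries $e^{-w}\cosh w$ and
$e^w\cosh w$. Thus $\widehat B^*\widehat B$ acts as the scalar
$e^{(2\eta-1)w}\cosh w$ on the block $(\xi,\eta)$. Therefore
\[
 \|\widetilde U(w)\|_q^q=|\Xi|\,(\cosh w)^{q/2}
 \big(e^{-qw/2}+e^{qw/2}\big)\|U(w)\|_q^q,
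\]
which is the first assertion.

If $w=it$, then $B^*B$ has ones on the diagonal and the entries
$(1-e^{\pm2it})/2$ off the diagonal. Hence $\widehat B^*\widehat B=I+R$, where
$R$ is Hermitian, $R_{uv}=0$ unless $v=u^*$, and $|R_{uu^*}|^2=\beta$. In
particular, $\|\widehat B\|^2\le2$, so $\|\widetilde G\|\le2\|G\|$.

With $\widehat G:=\widehat U\widehat U^*$, we have
\[
 \tr\widetilde G^\nu=\tr\big((I+R)\widehat G\big)^\nu.
\]
The matrix $R$ changes the last coordinate $\eta$, while $\widehat G$ preserves
it. So products containing an odd number of factors $R$ have trace zero, and
\[
 \tr\widetilde G^2=\tr\widehat G^2+\tr(R\widehat GR\widehat G),\qquad
 \tr\widetilde G^3=\tr\widehat G^3+3\tr(R\widehat GR\widehat G^2).
\]
For $\nu=1,2$, consider
\[
 \tr(R\widehat GR\widehat G^\nu)=\sum_{u,v\in\Lambda}
 R_{uu^*}\,\widehat G_{u^*v^*}\,R_{v^*v}\,(\widehat G^\nu)_{vu}.
\]
A summand vanishes unless $u$ and $v$ lie in the same block and $u^*$ and $v^*$
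lie in the same block. By \eqref{generic}, this forces $u=v$. Since
$\widehat G$ has ones on the diagonal, the sum equals $\beta\tr\widehat G^\nu$.
It remains to observe that $\tr\widehat G^\nu/\widetilde m=\tr G^\nu/m$ and
$\tr G=m$.
\end{proof}

Iteration yields the matrices on which everything else rests.

\begin{proposition}\label{pattern}
For all $N\ge1$ and $\varepsilon>0$, there is a pattern of order $N$ and of some
size $m$ with the following properties.
\begin{enumerate}
\item[(a)] At most $\varepsilon m$ rows are not monotone.
\item[(b)] For real $w$ and $1\le q<\infty$,
\[
 \|U(w)\|_q^q=m\Big((\cosh w)^{q/2}\cosh\frac{qw}2\Big)^N.
\]
\item[(c)] For real $t$ and $\kappa:=1+N\sin^2t$, the matrix $G=G(it)$ satisfies
\[
 \|G\|\le2^N,\quad\tr G=m,\quad\tr G^2=\kappa m,\quad
 \tr G^3\le\tfrac32\kappa^2m.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Start with the pattern of order $0$ and size $1$ given by $h_{11}=1$ and
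$d_{11}=0$. Apply the construction $N$ times with $\delta=\varepsilon/(2N)$.
Lemma \ref{monotone} gives (a). Lemma \ref{traces} gives (b) and (c), the last
trace being
\[
 \frac{\tr G^3}m=1+3N\beta+\frac32N(N-1)\beta^2\le\frac32(1+N\beta)^2.\qedhere
\]
\end{proof}

Three traces are enough to estimate all Schatten norms from below.

\begin{lemma}\label{moments}
In the situation of Proposition \ref{pattern}(c), we have
\[
 \|U(it)\|_q\ge\tfrac25\,\kappa^{1/2-1/q}\,m^{1/q}
 \quad\text{for $2\le q<\infty$.}
\]
\end{lemma}

\begin{proof}
Let $\sum'$ denote summation over the eigenvalues $g$ of $G$ with
$g\ge\kappa/2$. The other eigenvalues contribute at most
$(\kappa/2)\tr G=\kappa m/2$ to $\tr G^2$. By the Cauchy--Schwarz inequality,
\[
 \Big(\frac{\kappa m}2\Big)^2\le\Big({\sum}'g^2\Big)^2
 \le\frac32\kappa^2m\,{\sum}'g.
\]
Hence $\sum'g\ge m/6$, and
\[
 \|U(it)\|_q^q=\tr G^{q/2}\ge\Big(\frac\kappa2\Big)^{q/2-1}\frac m6.
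\]
The assertion follows since $3^{-1/q}2^{-1/2}\ge6^{-1/2}>2/5$.
\end{proof}

We now turn to multipliers. For $\lambda>0$, put
\[
 \varphi_\lambda(y):=\frac{\exp(i\lambda y)}{\cosh y}\qquad(y\in\R).
\]

\begin{proposition}\label{lower}
Let $2\le q<\infty$ and $N\ge1$. There are an $m\times m$ matrix $F\ne0$ and a
linear map $\varphi\mapsto A(\varphi)$ from functions on $\R$ to $m\times m$
matrices with the following properties.
\begin{enumerate}
\item[(a)] Each row of $A(\varphi)$ vanishes or has the form
$(\varphi(y_1),\dots,\varphi(y_m))$ with $y_1\le\dots\le y_m$.
\item[(b)] For $0<\lambda\le\sqrt N$ and $c_q:=\frac15e^{-q/4}$,
\[
 \|A(\varphi_\lambda)\circ F\|_q\ge c_q\,\lambda^{1-2/q}\,\|F\|_q.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take the pattern of Proposition \ref{pattern}, with $\varepsilon$ so small that
$\varepsilon^{1/q}2^{N/2}\le1/10$. In every monotone row, redefine $d_{jl}$
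outside $I_j$ so that $l\mapsto d_{jl}$ is non--decreasing on $\{1,\dots,m\}$.
Let
\[
 A(\varphi)_{jl}:=
 \begin{cases}
  \varphi(d_{jl}/\sqrt N)&\text{if $j$ is monotone,}\\
  0&\text{otherwise.}
 \end{cases}
\]
Then (a) holds. Next, let
\[
 F:=\big(h_{jl}\cosh(d_{jl}/\sqrt N)\big)
 =\tfrac12\big(U(1/\sqrt N)+U(-1/\sqrt N)\big).
\]
Proposition \ref{pattern}(b) and the inequality $\cosh y\le\exp(y^2/2)$ give
\begin{equation}\label{input}
 \|F\|_q\le e^{1/4+q/8}\,m^{1/q}\le e^{q/4}\,m^{1/q}.
\end{equation}

Put $t:=\lambda/\sqrt N$, and let $P$ be the coordinate projection onto the
monotone rows. The hyperbolic cosines cancel, so
\[
 A(\varphi_\lambda)\circ F=P\,U(it).
\]
The matrix $(I-P)U(it)$ has rank at most $\varepsilon m$ and operator norm at
most $2^{N/2}$. Its norm in $S_q$ is therefore at most $m^{1/q}/10$. Since
$\kappa\ge1$, Lemma \ref{moments} yields
\[
 \|A(\varphi_\lambda)\circ F\|_q\ge\tfrac3{10}\,\kappa^{1/2-1/q}\,m^{1/q}.
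\]
Finally, $0<t\le1$ implies $\sin^2t\ge t^2/2$, whence $\kappa\ge\lambda^2/2$.
Thus
\[
 \|A(\varphi_\lambda)\circ F\|_q\ge\tfrac15\,\lambda^{1-2/q}\,m^{1/q}.
\]
Together with \eqref{input}, this proves (b).
\end{proof}

The same matrix $F$ serves for all $\lambda\le\sqrt N$. This allows us to reach
the endpoint by superposing many frequencies, as in Weierstrass's function.

\begin{lemma}\label{weier}
Let $1<s<\infty$. There is a constant $c(s)$ such that, for all $M$ and all
$\epsilon\in\{\pm1\}^M$, the function
\[
 \psi_\epsilon:=\sum_{\nu=1}^M\epsilon_\nu2^{-\nu/s}\varphi_{2^\nu}
\]
satisfies $\|\psi_\epsilon|V_s\|\le c(s)$ on $\R$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $s$. The function
$W(y):=\psi_\epsilon(y)\cosh y$ is bounded by $c_1$. Since $0<1/s<1$, summing
two geometric series gives
\[
 |W(y)-W(z)|\le\sum_{\nu\ge1}2^{-\nu/s}\min\{2,2^\nu|y-z|\}
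 \le c_2|y-z|^{1/s}.
\]
On $[a,a+1]$, both $1/\cosh y$ and its derivative are bounded by a constant
multiple of $e^{-|a|}$. Hence
\[
 |\psi_\epsilon(y)-\psi_\epsilon(z)|\le c_3e^{-|a|}|y-z|^{1/s}
 \quad\text{for $y,z\in[a,a+1]$,}
\]
and so $\var_s(\psi_\epsilon,[a,a+1])\le c_3e^{-|a|}$.

The $s$--variation is subadditive over adjacent closed intervals. Indeed, it is
a seminorm, and every function $\psi$ satisfies
\[
 \psi(y)=\psi(\min(y,b))+\psi(\max(y,b))-\psi(b).
\]
Summation over $a\in\Z$ completes the proof.
\end{proof}

\begin{proposition}\label{endpoint}
Let $1<s<\infty$. There are finite square matrices $A_1,A_2,\dots$ whose rows
are uniformly bounded in $V_s$ and such that $\sigma_q(A_M)\to\infty$ for every
$1<q<\infty$ with $|1/q-1/2|\ge1/(2s)$.
\end{proposition}

\begin{proof}
By Proposition \ref{duality}, it is enough to treat the exponent $q>2$ defined
by $1-2/q=1/s$. Given $M$, apply Proposition \ref{lower} with $N=4^M$. By
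\eqref{cotype}, there is a choice of signs $\epsilon$ such that
\[
 \|A(\psi_\epsilon)\circ F\|_q^q\ge
 \sum_{\nu=1}^M2^{-\nu q/s}\,\|A(\varphi_{2^\nu})\circ F\|_q^q
 \ge M\,c_q^q\,\|F\|_q^q.
\]
Thus $A_M:=A(\psi_\epsilon)$ satisfies $\sigma_q(A_M)\ge c_qM^{1/q}$. By
Proposition \ref{lower}(a) and Lemma \ref{weier}, its rows have norm at most
$c(s)$ in $V_s$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of the theorem]
The upper estimate in (i) follows from Proposition \ref{interpol}, because the
sequences in the definition of $\al_{n,p}$ satisfy $\|\mu|\M_1\|\le n+1$.

For the lower estimate, we may assume $n\ge4$, since $\al_{n,p}(S_q)\ge1$ for
all $n$. Let $r:=\max(q,q')$, so that $1-2/r=|1-2/q|$, and let
$\lambda:=(n-2)/\pi\ge n/7$. We have $|\varphi_\lambda|\le1$ and
\[
 \var_1(\varphi_\lambda,\R)\le
 \int_\R\frac{\lambda+|\tanh y|}{\cosh y}\,dy=\pi\lambda+2=n.
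\]
Apply Proposition \ref{lower} with the exponent $r$ and any $N\ge\lambda^2$.
From the matrix $A(\varphi_\lambda)$, Proposition \ref{embed} produces a
sequence $\mu$ that is admissible in the definition of $\al_{n,p}$. By
Propositions \ref{transfer} and \ref{duality},
\[
 \al_{n,p}(S_q)\ge\sigma_q([\mu])\ge\sigma_r(A(\varphi_\lambda))
 \ge c_r\Big(\frac n7\Big)^{|1-2/q|}.
\]

For (ii), apply Proposition \ref{embed} to the matrices of Proposition
\ref{endpoint}. The resulting sequence $\mu$ belongs to $\M_s$, and
$\sigma_q([\mu])=\infty$ whenever $|1/q-1/2|\ge1/(2s)$. Proposition
\ref{transfer} then gives $\m_p(S_q|\mu)=\infty$.
\end{proof}

\begin{proof}[Proof of the corollary]
By Proposition \ref{sufficient}, (1) implies (2) and (3). By Proposition
\ref{transfer}, each of these implies (4).

If (5) fails, there are finite square matrices $A_\nu$ with rows in the unit
ball of $V_s$ and with $\sigma_q(A_\nu)\to\infty$. Proposition \ref{embed} then
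gives a sequence that violates (4). So (4) implies (5).

If (1) fails, then $s>1$, and Proposition \ref{endpoint} shows that (5) fails.
This closes the circle of implications.
\end{proof}

\end{document}
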